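# Near-Optimal Worst-Case Control Is Local on Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far a subcontroller must communicate, and how much of the model it must know, for a network to come within $\varepsilon$ of its optimal worst-case gain. We consider output feedback for linear, possibly time-varying, plants with nearest-neighbor coupling. The communication range can be bounded independently of the size and topology of the network. Range $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ suffices to match centralized $\mathcal H_\infty$ control, and range $O(1/\varepsilon)$ suffices for the $l_\infty$ induced norm. The first bound is sharp up to the logarithm and the second is sharp. The controllers are stably realizable, with noise gains independent of the network. For model information the two norms differ. Given the target level, the $\mathcal H_\infty$ controller can be designed from local models on every graph. For the $l_\infty$ induced norm, this is possible exactly when the graph has random partitions of small diameter that rarely cut any given edge. Lattices and planar graphs qualify, and expanders do not. On qualifying graphs of bounded degree, local design extends to every $l_p$ induced norm and to delay and sparsity constraints.

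## I. Introduction

A large network of interacting subsystems is usually controlled by subcontrollers that exchange messages with their neighbors. For such a design to scale, each subcontroller should communicate over a bounded distance, store a bounded history, and be computable from a bounded part of the model. Here "bounded" means independent of the number $N$ of subsystems. The basic question is how much performance these restrictions cost.

Much is known for a fixed network. Optimal synthesis is convex when the information structure is compatible with the plant [2], [3]. The controller must also be realized over the network without hidden unstable modes [4]. Naghnaeian, Voulgaris and Elia [1] addressed both issues for general induced norms and time-varying plants. Their optimization involves the whole network, and gives no bound on the subcontrollers that is uniform in $N$. System level synthesis [5], [6] scales by imposing locality as a constraint, which leaves the price of that constraint to be determined.

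This price has been studied mainly for quadratic costs. Spatial decay of controllers was established in [7] for spatially invariant systems and studied in [8] for heterogeneous ones. Shin et al. [9] proved that the truncated linear-quadratic regulator is exponentially close to optimal on graphs of subexponential growth. Zhou and Matias [10] obtained size-independent bounds on communication and memory for the same regulator under polynomial growth. Langbort and Delvenne [11] showed that limited model information has a cost of its own. We know of no comparable results for optimal induced norms under output feedback on general networks.

In this paper we prove the following.

1. On every graph, controllers of range $r$ come within $O(\log^2 r/r^2)$ of the centralized $\mathcal H_\infty$ optimum. Given the target level, they are computed from local models (Theorem 1).
2. On every graph, controllers of range $r$ come within $O(1/r)$ of any $l_\infty$ gain achievable with bounded internal gain (Theorem 2). Neither exponent can be improved (Section VI).
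3. For the $l_\infty$ gain, the cost of local model information is bounded above and below, graph by graph, by a partition parameter of the graph (Theorems 3 and 4). The upper bound extends to all $l_p$ gains under the delay and sparsity structures of [1].

The proofs draw on several known ideas. For $\mathcal H_\infty$ we combine worst-case certainty equivalence [12], [13], the cut condition behind Arveson's distance formula [14], and polynomial approximation of inverses [15]. The main new step is a one-sided spectral gap for the saddle-point operator, which yields the exponent $1/2$ without any growth condition. That $l_1$ and $l_\infty$ need no geometric hypothesis parallels a fact about band-dominated operators [16]. Theorems 3 and 4 adapt averaging and indistinguishability arguments from local algorithms for linear programs [17], [18].

## II. Preliminaries

Let $G=(V,E)$ be a connected graph with $N$ nodes and hop distance $d$. A *site* is a pair $\alpha=(i,t)\in V\times\mathbb Z_+$, and
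$$\operatorname{dist}((i,t),(j,s))=\max\{d(i,j),|t-s|\}.$$
A signal assigns to each site a real vector whose dimension, possibly zero, depends only on the node. Its $l_p$ norm is taken over all scalar coordinates.

Operators are block matrices indexed by sites, and $\|X\|$ is the $l_p$ induced norm. For $p=\infty$ this is the supremum of the absolute row sums, and for $p=1$ that of the absolute column sums. An operator has *range $r$* if $X_{\alpha\beta}=0$ whenever $\operatorname{dist}(\alpha,\beta)>r$. Range therefore limits both communication distance and memory.

We write $\Lambda$ for the unit delay and $P_t$ for truncation to times at most $t$, with $P_{-1}=0$. The restriction to a set $Q$ of sites is $1_Q$.

The letter $c$ denotes a constant that may change from line to line. It depends only on the parameters listed in the statement concerned. In particular, it never depends on $N$ or on the signal dimensions.

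## III. Basic Setup

Following [1], we write the plant in operator form:
$$
\begin{aligned}
x&=\Lambda Ax+\Lambda B_1w+\Lambda B_2u+\delta_x,\\
z&=C_1x+D_{11}w+D_{12}u,\\
y&=C_2x+D_{21}w+\delta_y .
\end{aligned}\tag{1}
$$
The perturbations $\delta_x,\delta_y$ serve to define internal stability, and $\delta_x$ includes the initial condition. We put $F=I-\Lambda A$.

**Assumption 1.** The eight coefficient operators are memoryless, have range 1, and have norm at most $a$. They may vary arbitrarily with time.

An information structure is given by delays $\tau_{ij}\in\mathbb Z_+\cup\{\infty\}$ with $\tau_{ii}=0$ and $\tau_{ik}\le\tau_{ij}+\tau_{jk}$. The set $\mathcal S$ consists of the operators with $X_{(i,t),(j,s)}=0$ whenever $t-s<\tau_{ij}$. It is closed under sums and products. The choice $\tau\equiv0$ gives all causal operators, that is, centralized control.

**Assumption 2.** $\Lambda A$, $\Lambda B_2$ and $C_2$ belong to $\mathcal S$.

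A causal linear controller $u=Ky$ is *stabilizing* if the closed-loop map
$$\Phi=\begin{bmatrix}\Phi_{xx}&\Phi_{xy}\\ \Phi_{ux}&\Phi_{uy}\end{bmatrix}:(\delta_x,\delta_y)\mapsto(x,u)$$
is bounded. Its *gain* is the norm of the map from $w$ to $z$. Define
$$
\begin{aligned}
\mathcal T_0(\Phi)&=D_{11}+\begin{bmatrix}C_1&D_{12}\end{bmatrix}\Phi\begin{bmatrix}\Lambda B_1\\ D_{21}\end{bmatrix},\\
\mathcal T_1(\Phi)&=\begin{bmatrix}F&-\Lambda B_2\end{bmatrix}\Phi-\begin{bmatrix}I&0\end{bmatrix},\qquad
\mathcal T_2(\Phi)=\Phi\begin{bmatrix}F\\-C_2\end{bmatrix}-\begin{bmatrix}I\\0\end{bmatrix}.
\end{aligned}\tag{2}
$$
Each of these maps has the form $Z_0+Z_1\Phi Z_2$, where the $Z_j$ have range 1 and norms bounded in terms of $a$.

Call an operator $\Phi$ *admissible* if $\Phi\in\mathcal S$ and $\Phi_{xx}-I$ is strictly causal. Under Assumption 2, the closed-loop map of a stabilizing $K\in\mathcal S$ is admissible. It satisfies $\mathcal T_1(\Phi)=0$ and $\mathcal T_2(\Phi)=0$, and the gain is $\|\mathcal T_0(\Phi)\|$ [5].

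We say that $\gamma$ is *achievable with internal gain $M$* if some stabilizing $K\in\mathcal S$ has gain at most $\gamma$ and $\|\Phi\|\le M$. The bound $M$ is automatic in the usual case where $z$ contains $x$ and $u$, and $w$ contains separate noise for every state and measurement. It then depends only on $a$ and $\gamma$.

### A. Stable realizability and local design

**Definition 1.** An *$r$-local realization* is a controller
$$\xi=\mathcal A\xi+\mathcal By+n_\xi,\qquad u=\mathcal C\xi+\mathcal Dy+n_u,\tag{3}$$
where $\mathcal A,\mathcal B,\mathcal C,\mathcal D\in\mathcal S$ are bounded and have range $r$, and $\mathcal A$ is strictly causal. It is *stable* if the closed-loop map from $(w,\delta_x,\delta_y,n_\xi,n_u)$ to $(x,y,u,\xi)$ is bounded. The norm of this map is the *noise gain*.

This is the stable realizability of [1], with the range and the noise gain made quantitative.

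**Definition 2.** A *design rule of radius $R$* assigns an $R$-local realization to each plant of a given class. The rows of $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ at a site may depend on the plant only through its coefficient blocks within distance $R$ of that site. The rule may use $G$, $\mathcal S$, the signal dimensions and the constants defining the class, including the target level $\gamma$.

For a time-varying or switched plant, such a rule needs only nearby coefficients, at most $R$ steps ahead.

Approximate solutions of the constraints in (2) give stable realizations. Arguments of this type appear in [1] and [6].

**Lemma 1.** *Let $1\le p\le\infty$ and let Assumption 1 hold. There is $c=c(a,M)$ with the following property. Suppose $\Phi$ is admissible, has range $r$, and satisfies*
$$\|\Phi\|\le M,\qquad \|\mathcal T_1(\Phi)\|,\ \|\mathcal T_2(\Phi)\|\le\eta\le1/c .$$
*Then*
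$$\mathcal A=I-\Phi_{xx},\quad \mathcal B=-\Phi_{xy},\quad \mathcal C=\Phi_{ux},\quad \mathcal D=\Phi_{uy}\tag{4}$$
*is a stable $r$-local realization. Its noise gain is at most $c$ and its gain is at most $\|\mathcal T_0(\Phi)\|+c\eta$.*

## IV. Local Controllers on Arbitrary Networks

### A. The $l_2$ induced norm

In this subsection $p=2$ and $\tau\equiv0$. The benchmark $\gamma^{opt}$ is the infimum of the gain over all centralized stabilizing controllers.

**Assumption 3.** The operators
$$G_{12}=\begin{bmatrix}F&-\Lambda B_2\\C_1&D_{12}\end{bmatrix},\qquad G_{21}=\begin{bmatrix}F&-\Lambda B_1\\C_2&D_{21}\end{bmatrix}$$
have, respectively, a left inverse and a right inverse on $l_2$ of norm at most $\kappa$. These inverses need not be causal or local.

For a time-invariant plant this follows from the textbook hypotheses: $(A,B_1)$ is stabilizable, $(C_1,A)$ is detectable, $D_{12}^T[C_1\ \ D_{12}]=[0\ \ I]$ and $D_{21}[B_1^T\ \ D_{21}^T]=[0\ \ I]$. In the usual case described before Definition 1, $\kappa$ depends only on $a$.

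**Theorem 1.** *Let Assumptions 1 and 3 hold, and let $\gamma\ge\gamma^{opt}$, $\gamma>0$ and $0<\varepsilon\le1/2$. There is a design rule of radius*
$$r\le c\,\varepsilon^{-1/2}\log(1/\varepsilon)$$
*whose realization is stable, has gain at most $\gamma+\varepsilon$, and has noise gain at most $c\varepsilon^{-3}$. The constant $c$ depends only on $a$, $\kappa$ and an upper bound for $\gamma+1/\gamma$. For a time-invariant plant, the controller can be taken time-invariant.*

The controller is explicit. Put $g=\gamma+\varepsilon/2$. For $v=(x,w,u)\in l_2$, define
$$J(v)=\|C_1x+D_{11}w+D_{12}u\|^2-g^2\|w\|^2=\langle v,Hv\rangle$$
with $H$ self-adjoint, and
$$E_{t,s}v=\big(Fx-\Lambda B_1w-\Lambda B_2u,\ \ P_t(C_2x+D_{21}w),\ \ P_su\big).$$
The codomain of $E_{t,s}$ is $l_2\times P_tl_2\times P_sl_2$. Stationary points of $J$ among trajectories with prescribed past measurements and controls are found by inverting
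$$\mathcal K_{t,s}=\begin{bmatrix}H&E_{t,s}^*\\E_{t,s}&0\end{bmatrix}.$$
This operator is self-adjoint and has range 2.

**Lemma 2.** *Under the hypotheses of Theorem 1, there is $c_0\ge1$, with the same dependence as $c$, such that for all $t\ge0$ and $s\in\{t-1,t\}$,*
$$\operatorname{spec}\mathcal K_{t,s}\subset[-c_0,-\varepsilon/c_0]\cup[1/c_0,c_0].\tag{5}$$

The gap closes on only one side of zero as $\varepsilon\to0$. This allows the inverse to be approximated by polynomials of degree about $\varepsilon^{-1/2}$, rather than $\varepsilon^{-1}$.

Let $\rho_m$ be the Chebyshev polynomial of degree $m$ for the interval $[\varepsilon/(2c_0^2),\,2c_0^2]$, normalized by $\rho_m(0)=1$. Define the polynomial
$$q_m(\zeta)=\frac{1-\rho_m\big(\zeta(\zeta-\tfrac1{2c_0})\big)}{\zeta}.\tag{6}$$
The control law is $u=\Gamma_m(y,u)$, where
$$\Gamma_m(y,u)(t)=\text{the }u(t)\text{ component of }\ q_m(\mathcal K_{t,t-1})\,\big(0;\ 0,P_ty,P_{t-1}u\big).\tag{7}$$
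Here the first zero belongs to the block of $v$, and the remaining triple to the constraints.

**Remark 1.** Evaluating (7) takes $O(m)$ multiplications by $\mathcal K_{t,t-1}$. Each needs two exchanges between neighbors, with messages of $O(m)$ samples. For bounded local dimensions, the work per time step is $O(m^2)$ per edge, however fast the balls of $G$ grow.

**Remark 2.** Truncating a centralized operator is not a substitute for (7). On a bounded-degree expander, the averaging matrix $\mathbf 1\mathbf 1^T/N$ has norm one, while its truncation to a fixed range tends to zero as $N\to\infty$. It is nevertheless approximated exponentially well by polynomials in the graph Laplacian.

### B. The $l_\infty$ and $l_1$ induced norms

For these norms a gradual truncation works. Define the *taper* of an operator by
$$(X^{(r)})_{\alpha\beta}=\max\{0,\,1-\operatorname{dist}(\alpha,\beta)/r\}\,X_{\alpha\beta}.$$

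**Lemma 3.** *Let $p\in\{1,\infty\}$ and let Assumption 1 hold. If $\Phi$ is admissible and $\|\Phi\|\le M$, then $\Phi^{(r)}$ is admissible, has range $r$, and has norm at most $M$. Moreover, for some $c_1=c_1(a,M)$,*
$$\|\mathcal T_k(\Phi^{(r)})\|\le\|\mathcal T_k(\Phi)\|+c_1/r,\qquad k=0,1,2.$$

Lemmas 1 and 3 immediately give the next result. It applies to the centralized benchmark and to every structure satisfying Assumption 2.

**Theorem 2.** *Let $p\in\{1,\infty\}$, let Assumptions 1 and 2 hold, and let $\gamma$ be achievable with internal gain $M$. There is $c=c(a,M)$ such that, for every $r\ge c$, some stable $r$-local realization has gain at most $\gamma+c/r$ and noise gain at most $c$.*

Unlike Theorem 1, this construction starts from a globally designed controller. The next section determines when that can be avoided.

## V. Optimal Control Synthesis from Local Models

**Definition 3.** Consider random partitions of $V$ into clusters of diameter at most $R$, measured in $G$. Let $\sigma_G(R)$ be the least $\sigma$ for which some such random partition separates the endpoints of each edge with probability at most $\sigma$.

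Random shifts give $\sigma_G(R)=O(1/R)$ on lattices of fixed dimension. The same bound holds for planar graphs and for graphs excluding a fixed minor [19]. Every graph has $\sigma_G(R)=O(\log N/R)$ [20]. On bounded-degree expanders, every small cluster has a large boundary, so $\sigma_G(R)$ stays bounded away from zero until $R$ is of order $\log N$. For bounded-degree families, uniform decay of $\sigma_G$ is a form of Yu's property A; see [21].

### A. A synthesis algorithm

Put $\gamma_0=\gamma$ and $\gamma_1=\gamma_2=0$. For a set $Q$ of sites, let $Q^+$ be the set of sites within distance 1 of $Q$. Fix $R\ge1$.

**Algorithm 1.**

*Step 1.* Take a random partition attaining $\sigma_G(R)$. Cut time into intervals of $R+1$ steps with a uniformly random offset. A *cell* is the product of a cluster and an interval. Let $Q(\alpha)$ be the cell containing $\alpha$.

*Step 2.* For each possible cell $Q$, select a solution $\Psi^Q$ of the following finite convex problem, using only the data of that problem.

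- If $p=\infty$, the unknowns are the rows at $Q^+$ of an admissible operator $\Psi$ of range $R$ and norm at most $M$. The constraints are $\|1_Q\mathcal T_k(\Psi)\|\le\gamma_k+c_1/R$ for $k=0,1,2$. This is a linear program.
- If $1<p<\infty$, the unknown $\Psi$ is the restriction of an admissible operator to $Q^+\times Q^+$. The constraints are $\|\Psi\|\le M$ and $\|1_Q\mathcal T_k(\Psi)1_Q\|\le\gamma_k$ for $k=0,1,2$.

*Step 3.* Average over the partition into cells:
$$\bar\Phi=\mathbb E\sum_Q1_Q\Psi^Q\quad(p=\infty),\qquad \bar\Phi=\mathbb E\sum_Q1_Q\Psi^Q1_Q\quad(1<p<\infty).$$
Implement $\bar\Phi$ by (4). For $p=1$, use the procedure for $p=\infty$ with rows and columns exchanged.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $\gamma$ be achievable with internal gain $M$. Put*
$$\bar\sigma=\sigma_G(R)+\frac1{R+1},\qquad \theta=\begin{cases}1,&p\in\{1,\infty\},\\ \min\{1/p,\,1-1/p\},&1<p<\infty.\end{cases}$$
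*Algorithm 1 is a design rule of radius $3R+2$. If $\bar\sigma^\theta\le1/c$, its realization is stable, has noise gain at most $c$, and has gain at most*
$$\gamma+c\,\bar\sigma^{\theta}.$$
*The constant $c$ depends only on $a$ and $M$ and, when $1<p<\infty$, on the maximum degree of $G$.*

**Remark 3.** For a time-invariant plant, cells that differ by a time shift pose the same problem after an initial transient. Suppose also that degrees and local dimensions are bounded. Then, given the random partition, synthesis consists of $O(N)$ independent convex problems whose sizes do not depend on $N$.

### B. Necessity of the graph condition

**Theorem 4.** *Let $p=\infty$. Fix any $G$, $\mathcal S$ and $R$ with $\sigma=\sigma_G(4R+2)>0$. There is a class of static plants on $G$, with $a=1$, for which the following hold.*

1. *For every plant in the class, $\gamma=1-\sigma/2$ is achievable with internal gain 1 by a controller that uses no communication.*
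2. *Every design rule of radius $R$ gives gain at least 1 on some plant in the class.*

Thus, for the $l_\infty$ gain, the worst-case loss of the best design rule is at least $\sigma_G(4R+2)/2$ at radius $R$. It is $O(\sigma_G(R)+1/R)$ at radius $3R+2$, once that quantity is small. Since $\sigma_G$ is nonincreasing, we obtain the following characterization.

**Corollary 1.** *Let $p=\infty$. For a family of graphs, the following are equivalent.*

1. *For all $a$, $M$ and $\varepsilon>0$ there is a radius, common to the family, at which design rules come within $\varepsilon$ of every level achievable with internal gain $M$.*
2. *$\sup_G\sigma_G(R)\to0$ as $R\to\infty$.*

On expanders, therefore, near-optimal local controllers exist for the $l_\infty$ gain but cannot always be found from local models. By Theorem 1, the centralized $\mathcal H_\infty$ benchmark has no such obstruction.

## VI. Illustrative Examples

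Two static plants show that the rates of Section IV are sharp. In both, $G$ is the path $0,1,\dots,n$ with $n=2r+1$, and the only measurement is at node 0. At time 0, realization (3) applies the operator $\mathcal{CB}+\mathcal D$, which has range $2r$. Hence every $r$-local realization applies zero control at node $n$ at time 0.

**Example 1** ($p=2$). Let $y=w_0$, let $u$ act at node $n$, and let
$$z_0=\sqrt2\,w_0+w_1,\qquad z_i=w_i+w_{i+1}\quad(0<i<n),\qquad z_n=\sqrt2\,w_n+u .$$
Assumptions 1 and 3 hold with $a=2$ and $\kappa=1$.

The matrix $D_{11}$ describes the weighted path $w_0,z_0,\dots,w_n,z_n$, which has $L=2n+1$ edges. Its adjacency matrix has the positive eigenvector $(2^{-1/2},1,\dots,1,2^{-1/2})$ with eigenvalue 2. So $\|D_{11}\|=2$, and every $r$-local realization has gain at least 2.

Delete the last vertex of this path and put $\omega=\pi/(2L)$. The remaining path has the positive eigenvector $(2^{-1/2},\cos\omega,\dots,\cos(L-1)\omega)$ with eigenvalue $2\cos\omega$. By symmetry, deleting the first vertex gives the same norm.

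A static controller $u=ky$ assigns the entry of the closed-loop matrix in row $z_n$ and column $w_0$. By Parrott's theorem [22], the least attainable norm is the larger of the two norms obtained by deleting that row or that column. Hence $\gamma^{opt}\le2\cos\omega$, and the loss is at least
$$2-2\cos\omega\ \ge\ \frac1{L^2}=\frac1{(4r+3)^2}.$$

**Example 2** ($p=\infty$). Node 0 measures a disturbance $y=w_*$. Each node has an unmeasured disturbance $w_i$, an input $u_i$ and the output
$$z_i=(w_i+u_{i-1}-u_i,\ \ u_i),\qquad\text{where }u_{-1}:=w_* .$$
Here $a=2$. The centralized controller $u_i=y$ has gain 1 and internal gain 1.

Now set all disturbances to 1 at time 0. If $u_n(0)=0$, the $n+1$ differences $u_{i-1}(0)-u_i(0)$ sum to 1. Every $r$-local realization therefore has gain at least $1+1/(2r+2)$.

## VII. Conclusion

For the $l_2$, $l_\infty$ and $l_1$ induced norms, near-optimal output feedback can be stably realized with communication and memory that do not depend on the network. The loss at range $r$ is of order $1/r^2$ for $l_2$, up to logarithms, and of order $1/r$ for $l_\infty$. Given the target level, design from local models is always possible for the centralized $\mathcal H_\infty$ benchmark. For the $l_\infty$ gain it is possible exactly on graph families with good random partitions.

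We have not closed the logarithmic gap between Theorem 1 and Example 1. We also do not know whether local controllers approach the centralized optimum on all graphs when $p\notin\{1,2,\infty\}$. Structures that violate Assumption 2 are not covered.

## VIII. Appendix

### A. Proof of Lemma 1

The loop is well posed because $\Lambda B_2$ and $\mathcal A$ are strictly causal. Put
$$d_x=\delta_x+\Lambda B_1w,\qquad d_y=\delta_y+D_{21}w,$$
$$\nu=Fn_\xi+\Lambda B_2n_u,\qquad h=\mathcal T_1(\Phi)(\xi,y).$$
Equations (3) and (4) say that $\Phi(\xi,y)=(n_\xi,\,u-n_u)$. Multiplying by $[F\ \ {-\Lambda B_2}]$ gives
$$\xi=-\Lambda B_2u+\nu-h.\tag{8}$$
By (1), it follows that $(\xi,y)=-(Fx,-C_2x)+(d_x+\nu-h,\,d_y)$. Applying $\Phi$ and rearranging,
$$(x,u)=\Phi(d_x+\nu-h,\,d_y)-\mathcal T_2(\Phi)x+(-n_\xi,n_u).\tag{9}$$

Let $X_t=\|P_t(x,y,u,\xi)\|$, which is finite. All operators involved are causal, so (1), (8) and (9) imply
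$$X_t\le c\,\|(w,\delta_x,\delta_y,n_\xi,n_u)\|+c\eta X_t .$$
For $c\eta\le1/2$ this bounds the noise gain. If $w$ is the only input, (9) now gives $\|(x,u)-\Phi(d_x,d_y)\|\le c\eta\|w\|$. Hence $\|z-\mathcal T_0(\Phi)w\|\le c\eta\|w\|$. ∎

### B. Proof of Lemma 2

The argument also covers $t=s=-1$, which is used in the next subsection. Call $v,v'$ *$J$-orthogonal* if $\langle v,Hv'\rangle=0$. By Assumption 3, every $l_2$ trajectory $v=(x,w,u)$ of (1) with $\delta_x=0$ satisfies
$$\|v\|\le c\,(\|z\|+\|w\|).\tag{10}$$

*Step 1: the positive subspace.* Let $\mathcal N_{t,s}=\ker E_{t,s}$, and let $\mathcal N_s^+$ be its subspace on which $w=0$. If $w=0$ and $P_su=0$, then $P_{s+1}x=0$, so the measurement constraint holds automatically. Thus $\mathcal N_s^+$ indeed depends only on $s$. By (10),
$$J(v)\ge\|v\|^2/c\qquad(v\in\mathcal N_s^+).\tag{11}$$
Consequently $\mathcal N_{t,s}=\mathcal N_s^+\oplus\mathcal N^-$, where $\mathcal N^-$ is the closed subspace of elements $J$-orthogonal to $\mathcal N_s^+$. Each $v\in\mathcal N^-$ minimizes $J$ over $v+\mathcal N_s^+$.

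*Step 2: the negative subspace.* Let $v=(x,w,u)\in\mathcal N^-$. Its control vanishes before time $t$ and its measurement vanishes up to time $t$. Apply the same $w$ to the closed loop of any stabilizing controller, and call the resulting $l_2$ trajectory $v'$.

By induction on time, that controller sees zero measurements and applies zero control up to and including time $t$. Hence $v'\in v+\mathcal N_s^+$, and $J(v)\le J(v')$. Taking the infimum over controllers gives
$$J(v)\le(\gamma^2-g^2)\|w\|^2\le-\gamma\varepsilon\|w\|^2 .$$
In particular $\|z\|\le g\|w\|$, so (10) yields
$$J(v)\le-\varepsilon\|v\|^2/c\qquad(v\in\mathcal N^-).\tag{12}$$

*Step 3: inversion.* Write $E=E_{t,s}$. To solve $Ev=(h_1,h_2,h_3)$, take $u=h_3$ and solve $G_{21}(x,w)=(h_1+\Lambda B_2h_3,\,h_2)$. Thus $E$ is onto, and $E^\dagger=E^*(EE^*)^{-1}$ has norm at most $c$.

Let $\Pi_\pm$ be the orthogonal projections onto $\mathcal N_s^+$ and $\mathcal N^-$. Let $H_\pm$ be the compressions of $H$ to these subspaces. Given $(f,h)$, put $f'=f-HE^\dagger h$ and
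$$v=E^\dagger h+H_+^{-1}\Pi_+f'+H_-^{-1}\Pi_-f',\qquad \lambda=E^{\dagger*}(f-Hv).$$
Since the two subspaces are $J$-orthogonal, $f-Hv$ is orthogonal to both, and hence to $\ker E$. Therefore $\mathcal K_{t,s}(v,\lambda)=(f,h)$. Being self-adjoint and onto, $\mathcal K_{t,s}$ is invertible. Substitution gives
$$\big\langle(f,h),\mathcal K_{t,s}^{-1}(f,h)\big\rangle=2\langle f,E^\dagger h\rangle-J(E^\dagger h)+\sum_\pm\langle\Pi_\pm f',H_\pm^{-1}\Pi_\pm f'\rangle .$$
By (11) and (12),
$$-(c/\varepsilon)I\le\mathcal K_{t,s}^{-1}\le cI.\tag{13}$$
Together with $\|\mathcal K_{t,s}\|\le c$, this proves (5). ∎

### C. Proof of Theorem 1

Define $\Gamma$ by (7), with $\mathcal K_{t,t-1}^{-1}$ in place of $q_m(\mathcal K_{t,t-1})$.

*Step 1: a dissipation inequality.* Consider any solution of (1) with $w\in l_2$ and $\delta_x=\delta_y=0$. The control need not lie in $l_2$. Put $e=u-\Gamma(y,u)$ and
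$$\mathcal V_{t,s}=\{v\in l_2:\ E_{t,s}v=(0,P_ty,P_su)\}.$$
By invertibility of $\mathcal K_{t,s}$, exactly one point of $\mathcal V_{t,s}$ is $J$-orthogonal to $\mathcal N_{t,s}$. Call it $v_t$ when $s=t$, and $\hat v_t$ when $s=t-1$. Then $v_{-1}=0$, and $\Gamma(y,u)(t)$ is the control of $\hat v_t$ at time $t$.

If $v\in\mathcal V_{t,t}$ is $J$-orthogonal to $\mathcal N_t^+$, then $v-v_t$ lies in the negative subspace. Hence
$$J(v)=J(v_t)+J(v-v_t)\le J(v_t).\tag{14}$$
The point $\hat v_t$ lies in $\mathcal V_{t-1,t-1}$ and is $J$-orthogonal to $\mathcal N_{t-1}^+$. So (14), at time $t-1$, gives $J(\hat v_t)\le J(v_{t-1})$.

Next let $\tilde v=v_t-\hat v_t$. It lies in $\mathcal N_{t,t-1}$, so $J(v_t)=J(\hat v_t)+J(\tilde v)$. It is also $J$-orthogonal to $\mathcal N_{t,t}$. Thus $\mathcal K_{t,t}(\tilde v,\lambda)=(0,h)$ for some $\lambda$, where $h=E_{t,t}\tilde v$ has $e(t)$ as its only nonzero component. By (13),
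$$J(\tilde v)=-\langle\lambda,h\rangle\le(c/\varepsilon)\|e(t)\|^2 .$$
Summing over time,
$$J(v_t)\le(c/\varepsilon)\|P_te\|^2.\tag{15}$$

*Step 2: bounds on the actual signals.* The residual
$$\delta=\Lambda B_1w+\Lambda B_2P_tu-FP_tx$$
lies in $l_2$ and vanishes up to time $t$. Let $\Phi$ be the closed-loop map of any stabilizing controller, and put $(x',u')=\Phi(\delta,0)$. Then $(P_tx+x',\,w,\,P_tu+u')$ belongs to $\mathcal V_{t,t}$ and agrees with the actual trajectory up to time $t$.

By (11), we can add an element of $\mathcal N_t^+$ to make this point $J$-orthogonal to $\mathcal N_t^+$. This changes neither $w$ nor the trajectory up to time $t$. Applying (14), (15) and (10) to the resulting point gives
$$
\begin{aligned}
\|P_tz\|&\le g\|w\|+c\,\varepsilon^{-1/2}\|P_te\|,\\
\|P_t(x,y,u)\|&\le c\|w\|+c\,\varepsilon^{-1/2}\|P_te\|.
\end{aligned}\tag{16}
$$

*Step 3: polynomial approximation.* The map $\zeta\mapsto\zeta(\zeta-\frac1{2c_0})$ sends the set (5) into $[\varepsilon/(2c_0^2),\,2c_0^2]$. On that interval, the standard Chebyshev estimate gives $|\rho_k|\le2\exp(-k\sqrt\varepsilon/c_0^2)$. By the spectral theorem,
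$$\|q_k(\mathcal K_{t,t-1})-\mathcal K_{t,t-1}^{-1}\|\le(c/\varepsilon)\exp(-k\sqrt\varepsilon/c_0^2)$$
uniformly in $t$.

Since $\deg q_k\le2k$, the value of $\Gamma_{k+1}-\Gamma_k$ at time $t$ depends only on the last $4k+5$ time samples. Squaring and summing over $t$ gives
$$\|\Gamma_{k+1}-\Gamma_k\|\le(c/\varepsilon)\sqrt{4k+5}\,\exp(-k\sqrt\varepsilon/c_0^2).$$
Now sum over $k$, noting that $\Gamma_0=0$. We obtain
$$\|\Gamma_m\|\le c\,\varepsilon^{-2},\qquad \eta:=\|\Gamma-\Gamma_m\|\le c\,\varepsilon^{-2}\exp(-m\sqrt\varepsilon/c).$$
For any prescribed constant $c_2$, we can therefore ensure $\eta\le\varepsilon^{3/2}/c_2$ with $m=O(\varepsilon^{-1/2}\log(1/\varepsilon))$.

*Step 4: realization.* Use
$$\xi=\Gamma_m(y,\xi)+n_\xi,\qquad u=\xi+n_u .$$
The operator $\Gamma_m$ is causal in $y$, strictly causal in its second argument, and has range $4m$. Its rows at a site involve only plant coefficients within distance $4m$. So this is a design rule of radius $4m$.

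In closed loop $u=\Gamma_m(y,u)+n$, where $n=n_\xi+n_u-\Gamma_m(0,n_u)$. By causality,
$$\|P_te\|\le\|n\|+\eta\|P_t(y,u)\|.$$
Choose $c_2$ large. The second line of (16) then gives $\|(x,y,u)\|\le c\|w\|+c\varepsilon^{-1/2}\|n\|$. When $n=0$, the first line gives
$$\|z\|\le(g+c\,\varepsilon^{-1/2}\eta)\|w\|\le(\gamma+\varepsilon)\|w\|.$$

For nonzero $\delta_x,\delta_y$, use Assumption 3 to solve $G_{21}(\tilde x,\tilde w)=(\delta_x,-\delta_y)$. Then $(x-\tilde x,\,w-\tilde w,\,u)$ solves the unperturbed equations with the same $y$, and the preceding bound applies. Since $\|n\|\le c\varepsilon^{-2}\|(n_\xi,n_u)\|$ and $\xi=u-n_u$, the noise gain is at most $c\varepsilon^{-3}$.

Finally, for a time-invariant plant, (7) is time-invariant once $t>4m$. Use this stationary law from time zero. On inputs delayed by $4m+1$ steps it produces the same closed-loop signals as (7). By time invariance, it obeys the same bounds on all inputs. ∎

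### D. Proof of Lemma 3

Let $\chi(\alpha,\beta)\in[0,1]$ be the taper weight. Tapering preserves zero blocks and diagonal blocks, and does not increase absolute row or column sums. This gives admissibility, the range and the norm bound.

Write $\mathcal T_k(\Phi)=Z_0+Z_1\Phi Z_2$. The $(\alpha,\beta)$ block of $Z_1\Phi^{(r)}Z_2-(Z_1\Phi Z_2)^{(r)}$ is
$$\sum_{\alpha',\beta'}(Z_1)_{\alpha\alpha'}\,\Phi_{\alpha'\beta'}\,(Z_2)_{\beta'\beta}\,\big(\chi(\alpha',\beta')-\chi(\alpha,\beta)\big).$$
In each nonzero term the last factor has modulus at most $2/r$. For $p\in\{1,\infty\}$, replacing the entries of an operator by their absolute values preserves its norm. So this difference has norm at most $2\|Z_1\|M\|Z_2\|/r$.

Likewise $\|Z_0-Z_0^{(r)}\|\le\|Z_0\|/r$. The claim follows because $\|\mathcal T_k(\Phi)^{(r)}\|\le\|\mathcal T_k(\Phi)\|$. ∎

### E. Proof of Theorem 3

Cells have diameter at most $R$. Two sites at distance 1 lie in different cells with probability at most $\bar\sigma$.

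Let $\Phi$ be a closed-loop map achieving $\gamma$ with internal gain $M$. For $p=\infty$, the rows of $\Phi^{(R)}$ solve every cell problem by Lemma 3. For $1<p<\infty$, the operator $1_{Q^+}\Phi1_{Q^+}$ does. Hence Step 2 is feasible.

The problem for $Q$ involves only coefficients within distance $R+2$ of $Q$. The rows of $\bar\Phi$ at a site involve only cells within distance $R$ of it. The design radius is thus at most $3R+2$.

The operator $\bar\Phi$ is admissible, has range $R$, and has norm at most $M$. By Lemma 1, it suffices to prove
$$\|\mathcal T_k(\bar\Phi)\|\le\gamma_k+c\,\bar\sigma^\theta,\qquad k=0,1,2.\tag{17}$$

*The case $p=\infty$.* Write $X_\beta$ for the block row of $X$ at $\beta$. Fix a site $\alpha$. If $\operatorname{dist}(\alpha,\beta)\le1$, then $\beta\in Q(\alpha)^+$ and
$$\big\|\bar\Phi_\beta-\mathbb E\,\Psi_\beta^{Q(\alpha)}\big\|\le2M\,\mathbb P\{Q(\beta)\ne Q(\alpha)\}\le2M\bar\sigma .$$
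The row $\mathcal T_k(\Psi)_\alpha$ is affine in $\Psi$ and uses only these rows of $\Psi$. Hence $\mathcal T_k(\bar\Phi)_\alpha$ is within $c\bar\sigma$ of $\mathbb E\,\mathcal T_k(\Psi^{Q(\alpha)})_\alpha$. The latter has norm at most $\gamma_k+c_1/R$. This proves (17). The case $p=1$ is the same with columns in place of rows.

*The case $1<p<\infty$.* Let $\Delta$ be the maximum degree and put $b=3(\Delta+1)$. For a given partition, let $\partial$ be the set of sites at distance 1 from a site of another cell. Each site belongs to $\partial$ with probability at most $b\bar\sigma$.

With $\mathcal T_k(\Psi)=Z_0+Z_1\Psi Z_2$ and $[X,Y]=XY-YX$, direct expansion gives
$$\mathcal T_k\Big(\sum_Q1_Q\Psi^Q1_Q\Big)=\sum_Q1_Q\mathcal T_k(\Psi^Q)1_Q+X_1+X_2,$$
where
$$X_1=\sum_Q\big([Z_0,1_Q]1_Q+[Z_1,1_Q]\Psi^Q1_QZ_2\big),\qquad X_2=\sum_Q1_QZ_1\Psi^Q[1_Q,Z_2].$$
The block-diagonal sum has norm at most $\gamma_k$. The summands of $X_1$ and $X_2$ are supported on $Q^+\times Q^+$, and each site lies in at most $b$ of the sets $Q^+$. Therefore $\|X_1\|,\|X_2\|\le c$.

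The commutators connect only sites of $\partial$, so $X_1=1_\partial X_1$ and $X_2=X_21_\partial$. For $f\in l_p$,
$$\|\mathbb E X_2f\|\le c\,\big(\mathbb E\|1_\partial f\|^p\big)^{1/p}\le c\,(b\bar\sigma)^{1/p}\|f\|.$$
The same estimate for the adjoint on the dual space gives $\|\mathbb EX_1\|\le c(b\bar\sigma)^{1-1/p}$. Taking expectations in the expansion proves (17). ∎

### F. Proof of Theorem 4

*Step 1: a weighted subgraph in which small sets expand.* Call a set of nodes *small* if its diameter is at most $4R+2$. By the minimax theorem, there are edge weights $\mu_e\ge0$ of total mass 1 such that every partition into small sets cuts weight at least $\sigma$.

For $U\subset W\subset V$, let $\operatorname{in}(U)$ be the weight of the edges inside $U$. Let $\operatorname{out}(U)$ be the weight between $U$ and $W\setminus U$. Start with $W=V$. Repeatedly remove from $W$ a nonempty small set $U$ for which
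$$\operatorname{in}(U)+\operatorname{out}(U)=0\qquad\text{or}\qquad\operatorname{out}(U)<\sigma\big(\operatorname{in}(U)+\operatorname{out}(U)\big).$$
If this exhausted $V$, each edge would be counted exactly once, and the removed sets would form a partition cutting weight less than $\sigma$. So the process stops at a nonempty set $W$.

From now on, edges are those inside $W$. Every $i\in W$ has $\mu(i):=\sum_{e\ni i}\mu_e>0$. Every nonempty small $U\subset W$ satisfies
$$\frac{2\operatorname{in}(U)}{\sum_{i\in U}\mu(i)}=\frac{2\operatorname{in}(U)}{2\operatorname{in}(U)+\operatorname{out}(U)}\le\frac{2-2\sigma}{2-\sigma}\le1-\frac\sigma2=\gamma.\tag{18}$$

*Step 2: the plants.* Orient the edges. Put $s_{ie}=1$ if $i$ is the head of $e$, and $s_{ie}=-1$ if it is the tail. At the tail of each edge place a disturbance $w_e$, a measurement $y_e=w_e$ and an input $u_e$.

For each small $U\subset W$, the plant $\mathcal P_U$ has outputs
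$$z_i=\sum_{e\ni i}\frac{\mu_e}{\mu(i)}\,(w_e+s_{ie}u_e)\quad(i\in U),\qquad z_i=0\quad(i\notin U).$$
These plants have no state, and they satisfy Assumptions 1 and 2 with $a=1$.

The controller $u_e=k_ey_e$ with $|k_e|\le1$ divides a load $2\mu_e$ between the endpoints of $e$, in any desired proportion. Its gain is the largest ratio of load to $\mu(i)$ over $i\in U$.

Send the load of each edge leaving $U$ to its endpoint outside $U$. Inequality (18), applied to the subsets of $U$, is the max-flow condition for dividing the loads of edges inside $U$ so that each node $i$ receives at most $\gamma\mu(i)$. This proves the first claim.

*Step 3: every local rule fails.* For $i\in W$, let $U_i=\{j\in W:d(i,j)\le2R+1\}$, which is small. Apply the disturbance $w_e(0)=1$ on all edges. The measurement at time 0 is then the same for every plant in the class.

Under a rule of radius $R$, the value $u_e(0)$ is given by $\mathcal{CB}+\mathcal D$. It therefore depends only on plant coefficients within distance $2R$ of the tail of $e$. For $e=\{i,j\}$, the plants $\mathcal P_{U_i}$ and $\mathcal P_{U_j}$ agree on that ball. So $u_e(0)$ has the same value $f_e$ for both.

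The two signs on each edge cancel, and hence
$$\sum_{i\in W}\sum_{e\ni i}\mu_e(1+s_{ie}f_e)=\sum_{i\in W}\mu(i).$$
For some $i\in W$, the inner sum is at least $\mu(i)$. For the plant $\mathcal P_{U_i}$ this means $z_i(0)\ge1$, so the gain is at least 1. ∎
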